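\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}

\title{A short proof of the Lorentzian Conley theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monclair proved that every spacetime carries a continuous function which never
decreases along future directed causal curves and increases strictly outside
the chain recurrent set. He derived this from a similar statement on the basin
of an attractor. We give a short proof of both results, valid for any complete
auxiliary Riemannian metric. The function is a countable sum of infima of
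Urysohn functions over causal futures, and the only tools are the push-up
property and the limit curve lemma. Hawking's theorem on stably causal
spacetimes follows.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A time function on a spacetime and a Lyapunov function for a flow answer the
same question: can the motion be ordered by one continuous real quantity? In
both settings the obstruction is a weak form of recurrence.

On the Lorentzian side, time functions were constructed by Geroch
\cite{geroch} under global hyperbolicity and by Hawking \cite{hawking} under
stable causality. Smooth versions are due to Bernal and S\'anchez \cite{BS},
and to Fathi and Siconolfi \cite{FS} for continuous cone fields. On the
dynamical side, Conley \cite{conley} showed that a flow on a compact metric
space has a Lyapunov function which is strict outside its chain recurrent set.
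Hurley \cite{hurley92,hurley98} developed the non compact theory.

Monclair \cite{monclair} joined the two subjects. He defined attractors and a
chain recurrent set $R(g)$ for a spacetime $(M,g)$ (see Definitions
\ref{def:chain} and \ref{def:attractor}), and obtained the following results
\cite[Theorems 1.1 and 1.2]{monclair}.

\begin{theo}\label{thm:conley}
On every spacetime $(M,g)$ there is a continuous function $\tau:M\to\R$ such
that, whenever $q\in J^+(p)$:
\begin{itemize}
\item $\tau(p)\le\tau(q)$;
\item $\tau(p)<\tau(q)$ if moreover $p\notin R(g)$ and $q\ne p$.
\end{itemize}
\end{theo}

\begin{theo}\label{thm:stable}
A stably causal spacetime has no chain recurrent point.
\end{theo}

The purpose of this note is to give short proofs of these theorems, and of the
theorem on attractors from which Monclair deduces them (Theorem
\ref{thm:attractor} below).

\subsection{The causal future as a dynamical system}

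Causal curves play the part of orbits, and their length for an auxiliary
Riemannian metric $h$ plays the part of time. Throughout, $h$ is an
\emph{arbitrary complete} Riemannian metric on $M$. Lengths, speeds, the
distance $d$ and the open balls $B(x,r)$ all refer to $h$. For $E\subset M$ and
$t\ge0$, let $J^+_t(E)$ be the set of points reached from $E$ by a future
directed causal curve of length greater than $t$. These sets decrease as $t$
grows.

The proofs in \cite{monclair} are carried out for \emph{adapted} metrics, which
are complete and satisfy a pointwise compatibility condition with $g$. We drop
this condition. Completeness cannot be dropped (Remark \ref{rem:complete}).

\subsection{Partial time functions}

We use the terminology of \cite{monclair}.

\begin{defi}
A function $\tau:M\to\R$ is \textbf{isotone} if $\tau(p)\le\tau(q)$ whenever
$q\in J^+(p)$. Given $E\subset M$, an \textbf{$E$-time function} is a continuous
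isotone function with $\tau(p)<\tau(q)$ for all $p\in E$ and
$q\in J^+(p)\setminus\{p\}$. A \textbf{time function} is an $M$-time function.
\end{defi}

Thus Theorem \ref{thm:conley} asks for an $(M\setminus R(g))$-time function.

\subsection{Chain recurrence, attractors and traps}

\subsubsection{Chains}

\begin{defi}\label{def:chain}
Let $\e:M\to(0,\infty)$ be continuous and let $T>0$. Future directed causal
curves $\gamma_1,\dots,\gamma_k:[0,1]\to M$, with $k\ge1$ and each of length at
least $T$, form an \textbf{$(\e,T)$-chain} from $p$ to $q$ if
\begin{enumerate}
\item $d(p,\gamma_1(0))\le\e(p)$,
\item $d(\gamma_i(1),\gamma_{i+1}(0))\le\e(\gamma_i(1))$ for $1\le i<k$,
\item $d(\gamma_k(1),q)\le\e(q)$.
\end{enumerate}
The \textbf{chain recurrent set} $R(g)$ consists of the points that are joined
to themselves by an $(\e,T)$-chain for every choice of $\e$ and $T$.
\end{defi}

\subsubsection{Attractors}

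\begin{defi}\label{def:attractor}
A \textbf{pre attractor} is an open set $U$ with
$\overline{J^+_{t_0}(U)}\subset U$ for some $t_0>0$. Its \textbf{attractor},
which may be empty, is $A=\bigcap_{t\ge t_0}\overline{J^+_t(U)}$. We write
$B(A,U)$ for the set of points $p$ with $\overline{J^+_t(p)}\subset U$ for some
$t\ge0$. The \textbf{basin} $B(A)$ is the union of the sets $B(A,U)$ over all
pre attractors $U$ whose attractor is $A$.
\end{defi}

The central result of \cite{monclair} (Theorem 1.7 there) is the following.

\begin{theo}\label{thm:attractor}
For every attractor $A$ there is a $(B(A)\setminus A)$-time function.
\end{theo}

\subsubsection{Traps}

We derive Theorems \ref{thm:conley} and \ref{thm:attractor} from a single
construction, which starts from a pre attractor fitted to one point.

\begin{defi}\label{def:trap}
A \textbf{trap} for a point $p$ is an open set $W$ such that, for some $T>0$,
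\[
J^+(p)\subset W\qquad\text{and}\qquad
\overline{J^+_T(W)}\subset W\setminus\{p\}.
\]
We denote by $\TT$ the set of points that have a trap.
\end{defi}

Given a trap, take a continuous function $f:M\to[0,1]$ which equals $1$ on
$\overline{J^+_T(W)}$ and vanishes exactly at $p$ and outside $W$. We will see
that
\[
\tau_p(x)=\inf_{J^+(x)}f
\]
is a $\{p\}$-time function. It is upper semicontinuous because the past of an
open set is open. It is lower semicontinuous because curves longer than $T$
do not affect the infimum. It is strict at $p$ because $p$ is the only zero of
$f$ in $J^+(p)$. Countably many of these functions add up to a $\TT$-time
function, and what remains is to find traps.

\subsection{Relation to earlier proofs}

Monclair's construction uses the functions $x\mapsto\sup_{J^+_t(x)}f$ for all
positive rational $t$, where $f$ has to decay along long curves in a controlled
way. Their continuity is delicate, since Riemannian length can drop in a limit
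of causal curves. He deals with this by introducing adapted metrics, replacing
limit curves by curves of almost prescribed length, and proving that futures
truncated between two lengths vary continuously in the Hausdorff topology
\cite[Sections 3--5]{monclair}. None of these steps is needed here, and no
result of \cite{monclair} is used.

Bernard and Suhr \cite{BSuhr} built a Conley theory for closed cone fields. It
yields smooth Lyapunov functions, for a recurrent set defined by widening the
cones instead of by chains. Minguzzi \cite{utilities} obtained time functions by
applying Levin's utility theorem \cite{levin} to the smallest closed transitive
relation containing $J^+$. Akin \cite{akin93,akin23} treats closed relations on
compact spaces through an ordered version of Urysohn's induction. To reach
Theorem \ref{thm:conley} along these lines, one needs the general existence
theorem in question and then a comparison with $R(g)$. The formula for $\tau_p$
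requires neither smoothing nor a separation theorem for closed preorders.

Several ingredients below are borrowed. Taking the extremum of a quotient of
distances over the forward orbit is the first step of Conley's proof
\cite{conley}. So is, in another part of that proof, the idea that the points
reachable by chains form an attracting region; see also \cite{hurley92} and
\cite[Section 6]{monclair}. The Lindel\"of argument on pairs of points is
standard, and we follow \cite[Section 2]{akin23}. The use of the future of a
point for a wider metric as a pre attractor comes from
\cite[Lemma 7.1]{monclair}. What we add is the choice of $f$, with an isolated
zero at $p$ and constant on $\overline{J^+_T(W)}$. It gives strictness and
continuity with the plain causal future alone.

\subsection{Overview}

Section \ref{sec:causality} recalls two textbook facts. Section \ref{sec:traps}
constructs the $\TT$-time function. Sections \ref{sec:attractors} and
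\ref{sec:chains}, which are independent of each other, produce traps from
attractors and from the absence of chains. This proves Theorems
\ref{thm:attractor} and \ref{thm:conley}. Section \ref{sec:stable} deals with
stable causality.

\section{Causality and limit curves}\label{sec:causality}

A \textbf{spacetime} is a connected, second countable, smooth manifold with a
smooth time oriented Lorentzian metric. A \textbf{future curve} is a locally
Lipschitz curve whose velocity is almost everywhere zero or future directed
causal. The set $J^+(p)$ consists of the points reached from $p$ by future
curves, and contains $p$. The set $I^+(p)$ is defined with piecewise smooth
future directed timelike curves. Past curves, $J^-$ and $I^-$ are defined by
reversing the time orientation, and we put $J^\pm(E)=\bigcup_{p\in E}J^\pm(p)$.

We use the following basic facts (see \cite[Chapter 14]{oneill} and
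\cite{review}). Two distinct points joined by a future curve are also joined by
a broken future directed causal geodesic. The sets $I^\pm(p)$ are open and have
$p$ in their closure. If $x\in I^+(z)$, then $J^+(x)\subset I^+(z)$; this is the
\emph{push-up property}.

\begin{lemma}\label{lem:open}
If $V$ is open, then $J^+(V)$ and $J^-(V)$ are open.
\end{lemma}

\begin{proof}
Let $y\in J^+(x)$ with $x\in V$, and pick $z\in V\cap I^-(x)$. Then $I^+(z)$ is
an open subset of $J^+(V)$ containing $y$. The past case is symmetric.
\end{proof}

Since $h$ is complete, a timelike vector field of $h$-norm one is complete. By
following it, we can prolong any future curve of finite length, parametrised by
arc length on a compact interval, to a unit speed future curve defined on
$[0,\infty)$. We do so without further comment. In particular $J^+_t(p)$ is
never empty.

\begin{lemma}[Limit curve lemma]\label{lem:limit}
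Let $\gamma_n:[0,\infty)\to M$ be unit speed future curves with
$\gamma_n(0)\to x$. A subsequence converges, uniformly on compact intervals, to
a future curve $\gamma:[0,\infty)\to M$ starting at $x$. This curve has infinite
length and is not constant on any nontrivial interval. The same holds for past
curves.
\end{lemma}

This is classical \cite[Lemma 14.2]{BEE}, \cite{limit}. The convergence comes
from the Arzel\`a--Ascoli theorem and the fact that a locally uniform limit of
causal curves is causal. We recall why $\gamma$ does not degenerate. Every point
has an open neighbourhood $O$ with a smooth function $\theta$ such that
$d\theta(v)\ge|v|_h$ for all future directed causal vectors $v$ on $O$: take a
large multiple of a local time coordinate. If $\gamma([a,b])\subset O$, then
passing to the limit from $\gamma_n$ gives
$\theta(\gamma(b))-\theta(\gamma(a))\ge b-a$. So $\gamma$ is not constant on an
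interval and has no limit at infinity. By completeness, its length is infinite.

\section{Construction of a partial time function}\label{sec:traps}

\begin{prop}\label{prop:point}
If $p$ has a trap, then there is a $\{p\}$-time function $\tau_p:M\to[0,1]$.
\end{prop}

\begin{proof}
Let $W$ and $T$ be as in Definition \ref{def:trap}. The sets
$F=\overline{J^+_T(W)}$ and $Z=\{p\}\cup(M\setminus W)$ are closed, non empty
and disjoint. Put
\[
f(x)=\frac{d(x,Z)}{d(x,Z)+d(x,F)},\qquad \tau_p(x)=\inf_{J^+(x)}f .
\]
The function $f:M\to[0,1]$ is continuous, equals $1$ on $F$, and vanishes
exactly on $Z$. The function $\tau_p$ is isotone, since $y\in J^+(x)$ implies
$J^+(y)\subset J^+(x)$.

\medskip
\noindent\textbf{First step:} $\tau_p$ is upper semicontinuous.

For each $c\in\R$, the set $\{\tau_p<c\}=J^-(\{f<c\})$ is open by Lemma
\ref{lem:open}.

\medskip
\noindent\textbf{Second step:} $\tau_p$ is lower semicontinuous, and the infimum
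is attained.

If $y\in J^+_T(x)$, then $f(y)\ge f(x)$. Indeed $f(y)=1$ if $x\in W$, and
$f(x)=0$ if $x\notin W$. As $x$ itself competes in the infimum, $\tau_p(x)$ is
therefore the infimum of $f$ over the endpoints of future curves from $x$ of
length at most $T$.

Suppose that $x_n\to x$ and $\tau_p(x_n)\to c$. Choose unit speed future curves
$\gamma_n$ starting at $x_n$, and $s_n\in[0,T]$, with
$f(\gamma_n(s_n))<\tau_p(x_n)+1/n$. By Lemma \ref{lem:limit}, along a
subsequence we have $\gamma_n\to\gamma$ and $s_n\to s$. The point $y=\gamma(s)$
lies in $J^+(x)$, so
\[
\tau_p(x)\le f(y)=\lim f(\gamma_n(s_n))\le c .
\]
This proves lower semicontinuity. Taking $x_n=x$ for all $n$ shows that the
infimum is attained.

\medskip
\noindent\textbf{Third step:} $\tau_p$ is strict at $p$.

We have $\tau_p(p)=0$. Suppose that $\tau_p(q)=0$ for some
$q\in J^+(p)\setminus\{p\}$. Since the infimum is attained, $J^+(q)$ meets $Z$.
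But $J^+(q)\subset J^+(p)\subset W$, so $p\in J^+(q)$. There is then a closed
future curve through $p$ and $q$, of positive length. Running along it enough
times gives $p\in J^+_T(p)\subset F$, a contradiction.
\end{proof}

\begin{theo}\label{thm:traps}
Every spacetime has a $\TT$-time function.
\end{theo}

\begin{proof}
If $\TT$ is empty, take a constant. Otherwise, the open sets
\[
O_p=\{(x,y)\in M\times M:\tau_p(x)<\tau_p(y)\},\qquad p\in\TT,
\]
cover the set $P=\{(p,q):p\in\TT,\ q\in J^+(p)\setminus\{p\}\}$. Since
$M\times M$ is second countable, some sequence $(O_{p_n})_{n\ge1}$ already
covers $P$. The function $\tau=\sum_n2^{-n}\tau_{p_n}$ is continuous and
isotone. For $(p,q)\in P$, no term of the sum decreases from $p$ to $q$ and at
least one increases, so $\tau(p)<\tau(q)$.
\end{proof}

\section{Attractors and their basins}\label{sec:attractors}

\begin{prop}\label{prop:attractor}
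If $A$ is an attractor, then every point of $B(A)\setminus A$ has a trap.
\end{prop}

\begin{proof}
Let $p\in B(A,U)\setminus A$, where $U$ is a pre attractor with attractor $A$.
Since $p\notin A$, there is $t>0$ with
$\overline{J^+_t(U)}\subset U\setminus\{p\}$.

We claim that $J^+_m(B(p,1/m))\subset U$ for some integer $m\ge1$. If not, there
are unit speed future curves $\gamma_n$ and numbers $s_n>n$ with
$\gamma_n(0)\to p$ and $\gamma_n(s_n)\notin U$. Lemma \ref{lem:limit} gives a
limit curve $\gamma$ of infinite length starting at $p$. As $p\in B(A,U)$, we
have $\gamma(s)\in U$ for some $s$. For large $n$ in the subsequence,
$\gamma_n(s)\in U$ and $s_n>s+t$. Hence $\gamma_n(s_n)\in J^+_t(U)\subset U$, a
contradiction.

Put $V=B(p,1/m)$ and $W=U\cup J^+(V)$. This set is open and contains $J^+(p)$.
A future curve from $V$ of length greater than $m+t$ can be cut into a first
piece longer than $m$, which ends in $U$, and a second piece longer than $t$.
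Therefore $J^+_{m+t}(W)\subset J^+_t(U)$. The closure of the latter set lies in
$W\setminus\{p\}$, so $W$ is a trap for $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attractor}]
We have just seen that $B(A)\setminus A\subset\TT$. The function of Theorem
\ref{thm:traps} therefore works, for all attractors at once.
\end{proof}

\section{Chain recurrence and the Conley theorem}\label{sec:chains}

\begin{prop}\label{prop:chain}
Every point $p\notin R(g)$ has a trap.
\end{prop}

\begin{proof}
Fix $\e$ and $T$ for which there is no $(\e,T)$-chain from $p$ to $p$. Call
\emph{admissible} a sequence $\gamma_1,\dots,\gamma_k$ of future curves of
length at least $T$ that satisfies conditions (1) and (2) of Definition
\ref{def:chain}. Let $S$ be the set of final points $\gamma_k(1)$ of admissible
sequences, and put
\[
V=\bigcup_{y\in S\cup\{p\}}B(y,\e(y)),\qquad W=J^+(V).
\]
The set $W$ contains $J^+(p)$, and is open by Lemma \ref{lem:open}. Three
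observations show that $\overline{J^+_T(W)}\subset W\setminus\{p\}$.

First, $J^+_T(W)\subset S$. A point of $J^+_T(W)$ is the end of a future curve
$\gamma$ longer than $T$ which starts in a ball $B(y,\e(y))$ with
$y\in S\cup\{p\}$. If $y=p$, then $\gamma$ alone is admissible. If $y\in S$,
then $\gamma$ can be appended to an admissible sequence ending at $y$.

Second, $\overline S\subset V\subset W$. If $y_n\in S$ and $y_n\to y$, then
$\e(y_n)\to\e(y)>0$, so $y\in B(y_n,\e(y_n))$ for large $n$.

Third, $p\notin\overline S$. No admissible sequence satisfies condition (3) with
$q=p$, so every point of $S$ is at distance greater than $\e(p)$ from $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conley}]
Since $M\setminus R(g)\subset\TT$, we can take the function of Theorem
\ref{thm:traps}.
\end{proof}

Theorem \ref{thm:stable} will use the converse of Proposition \ref{prop:chain}.

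\begin{prop}\label{prop:converse}
A point that has a trap is not chain recurrent.
\end{prop}

\begin{proof}
Let $W$ and $T$ be as in Definition \ref{def:trap}, and let
$F=\overline{J^+_T(W)}$. With the convention $d(x,\emptyset)=\infty$, set
\[
\e(x)=\tfrac12\min\bigl\{d(p,F),\ d(x,F\cup\{p\})+d(x,M\setminus W)\bigr\}.
\]
This function is continuous. It is positive because $p\notin F$ and the closed
sets $F\cup\{p\}$ and $M\setminus W$ are disjoint. For $x\in F\cup\{p\}$, the
closed ball of centre $x$ and radius $\e(x)$ lies in $W$. By induction, each
curve of an $(\e,2T)$-chain from $p$ starts in $W$ and ends in $F$. Since
$d(p,F)>\e(p)$, no such chain returns to $p$.
\end{proof}

A trap $W$ for $p$ is a pre attractor, and its attractor $A$ satisfies
$p\in B(A,W)\setminus A$. Together with Propositions \ref{prop:attractor},
\ref{prop:chain} and \ref{prop:converse}, this gives Conley's decomposition:
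\begin{equation}\label{eq:decomposition}
M\setminus R(g)\;=\;\TT\;=\bigcup_{A\text{ attractor}}\bigl(B(A)\setminus A\bigr).
\end{equation}

\section{Stably causal spacetimes}\label{sec:stable}

Recall that $(M,g)$ is \textbf{stably causal} if there is a Lorentzian metric
$g'$ without nonconstant closed causal curves, for which every nonzero
$g$-causal vector is timelike. We give $g'$ the time orientation induced by that
of $g$.

\begin{lemma}\label{lem:boundary}
Let $U$ be an open set such that $J^+(x)\setminus\{x\}\subset U$ for every
$x\in\overline U$. Then no point of $\overline U\setminus U$ is chain recurrent.
\end{lemma}

\begin{proof}
Let $y$ be the limit of points $y_n\in J^+_1(\overline U)$. A future curve that
starts in $\overline U$ stays there. So there are unit speed past curves
$\gamma_n$ with $\gamma_n(0)=y_n$ and $\gamma_n([0,1])\subset\overline U$. Let
$\gamma$ be a limit curve given by Lemma \ref{lem:limit}. The set
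$\gamma([0,1])$ lies in $\overline U$ and contains a point $x\ne y$. Hence
$y\in J^+(x)\setminus\{x\}\subset U$.

We have shown that $\overline{J^+_1(\overline U)}\subset U$. Thus $U$ is a pre
attractor, and its attractor $A$ satisfies $A\subset U$ and
$\overline U\subset B(A,U)$. The lemma follows from \eqref{eq:decomposition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $p\in M$ and $U=I^+_{g'}(p)$. This set is open, and
$p\in\overline U\setminus U$ because $g'$ has no closed timelike curve. Let
$x\in\overline U$ and $y\in J^+(x)\setminus\{x\}$. A broken $g$-causal geodesic
from $x$ to $y$ is $g'$-timelike, so $I^-_{g'}(y)$ is an open neighbourhood of
$x$. This neighbourhood meets $U$, hence $y\in U$. By Lemma \ref{lem:boundary},
$p\notin R(g)$.
\end{proof}

Theorems \ref{thm:conley} and \ref{thm:stable} together give Hawking's theorem:
\emph{a stably causal spacetime has a time function}. Moreover, if $\tau$ is any
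time function and $p\in M$, then Lemma \ref{lem:boundary} applies to
$U=\{\tau>\tau(p)\}$, and $p\in\overline U\setminus U$. We recover the criterion
of \cite[Section 6]{monclair}: \emph{a time function exists if and only if
$R(g)=\emptyset$}.

\begin{rema}\label{rem:complete}
Theorem \ref{thm:conley} fails for some incomplete metrics $h$. Take a strongly
causal spacetime which is not stably causal \cite[Section 6.4]{HE}. It has no
time function \cite{BS,utilities}. Fix a Riemannian metric $h_0$. By strong
causality, $M$ has a locally finite cover by relatively compact open sets
$V_1,V_2,\dots$ such that each causal curve meets each $V_i$ in at most one arc,
of $h_0$-length at most $1$. Choose a smooth function $\lambda>0$ with
$\lambda\le2^{-i}$ on $V_i$. For $h=\lambda^2h_0$, every causal curve has length
at most $1$. There is no $(\e,2)$-chain at all, so $R(g)=\emptyset$.
\end{rema}

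\end{document}
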